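# A short proof of the key polynomial theorem for algebraic extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrera Govantes, Olalla Acosta and Spivakovsky constructed a complete set of key polynomials for an extension of a rank one valuation to a finite simple extension. They bounded its order type and showed that its limit members can be chosen to be $p$-polynomials in earlier ones. We give a short, self-contained proof, valid in every characteristic. The new step evaluates the coefficients of a $Q$-expansion at a root of $Q$. This reduces limits of key polynomials of any degree to Kaplansky's case of degree one.

## 1. The theorem

Let $(K,v)$ be a valued field of rank one. Let $L=K(x)$ have degree $n$ over $K$, and let $f$ be the minimal polynomial of $x$. Fix an extension of $v$ to $L$. Let $p$ be the characteristic of the residue field if this is positive, and let $p=1$ otherwise. We assume neither separability nor henselianity.

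For a valued field $E$, put
$$\operatorname{gr}E=\bigoplus_\gamma\{v\ge\gamma\}/\{v>\gamma\}.$$
Its nonzero homogeneous elements are the initial forms $\operatorname{in}a$ with $a\in E^\times$, and they are invertible. For $g\in K[X]$, write $v(g)=v(g(x))$ and $\operatorname{in}g=\operatorname{in}g(x)$.

Let $(Q_i)_{i<\lambda}$ be monic polynomials in $K[X]$, indexed by an ordinal, with $Q_0=X$. Put
$$d_i=\deg Q_i,\qquad \beta_i=v(Q_i),\qquad G_i=(\operatorname{gr}K)[\operatorname{in}Q_j:j<i]\subseteq\operatorname{gr}L.$$
We call $(Q_i)$ a **key sequence** if it obeys the following two rules.

**(S)** If $i+1<\lambda$, then $\beta_i<\infty$ and $Q_{i+1}$ lifts the minimal polynomial $Y^\alpha+\sum_{k<\alpha}\bar a_kY^k$ of $\operatorname{in}Q_i$ over $G_i$. This means that
$$Q_{i+1}=Q_i^\alpha+\sum_{k<\alpha}a_kQ_i^k,\qquad \deg a_k<d_i,\qquad v(a_k)\ge(\alpha-k)\beta_i,$$
and that $a_k(x)$ has class $\bar a_k$ in degree $(\alpha-k)\beta_i$.

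**(L)** If $i<\lambda$ is a limit ordinal, then on a final segment of the indices $j<i$ the degree $d_j=d$ is constant and $\beta_j$ increases to a finite limit $\bar\beta$. The polynomial $Q_i$ has degree $md$ and value at least $m\bar\beta$, where $m\ge1$ is the least integer for which such a monic polynomial exists.

A key sequence is **finished** if $\sup_i\beta_i=\infty$. It is **reduced** if $m>1$ at every limit index. A **monomial** is a finite product $c\prod Q_j^{k_j}$ with $c\in K$.

**Theorem.**

**(a) Construction.** Every unfinished key sequence can be extended by one term. At a limit step, $m$ is a power $p^e$ of $p$, and the new term can be chosen *weakly affine*, that is, of the form
$$Q_s^{p^e}+\sum_{k<e}C_{p^k}Q_s^{p^k}+C_0. \tag{1}$$
Here $Q_s$ is an earlier term of degree $d$, every $C_j$ has degree less than $d$, and every nonzero $C_{p^k}$ has value $(p^e-p^k)\bar\beta$.

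**(b) Completeness.** Every finished key sequence is complete: each $y\in L^\times$ is a finite sum of monomials, evaluated at $x$, of degree less than $n$ and value at least $v(y)$.

**(c) Order type.** Finished reduced key sequences exist. Every reduced key sequence satisfies
$$\lambda\le\omega\quad\text{if }p=1,\qquad\qquad \lambda\le\omega\cdot(\lfloor\log_pn\rfloor+1)\quad\text{if }p>1.$$

By (b), each module $\{y\in L:v(y)\ge\gamma\}$ is generated by the monomials it contains. Hence the initial forms of the $Q_i$ generate $\operatorname{gr}L$ over $\operatorname{gr}K$, and the data $(Q_i,\beta_i)$ determine $v$ on $L$.

Part (b) is the main theorem of [HOS, §8]. Parts (a) and (c) are the description of limit key polynomials and the bound announced in the abstract of [HOS].

Rules (S) and (L) are those of [HOS, §§3, 7], with more freedom of choice. There the lifts are homogeneous, each limit step is arranged to raise the degree, and the limit term is a polynomial (1) of least degree. We prove completeness and the bound for all permitted choices, including those. The particular sequence we exhibit for (c) may use inhomogeneous lifts.

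We have built in two corrections acknowledged in [HMOS, §1]: the definition of completeness (monomials need coefficients in $K$), and the treatment of mixed characteristic ($p$ must be the residue characteristic). Section 6 shows that the second change is necessary.

## 2. Earlier proofs, and what is new

Key polynomials are due to Mac Lane [ML] for discrete valuations and to Vaquié [V] in general. The proof in [HOS], reworked for transcendental extensions in [HMOS], follows numerical characters of higher Newton polygons through a transfinite construction and estimates differential operators on monomials.

The simplest earlier route I know combines several papers.

- Novacoski and Spivakovsky [NS1] prove that complete sets of abstract key polynomials exist. Decaup, Mahboub and Spivakovsky [DMS] compare these with the Mac Lane–Vaquié polynomials.
- The hard part is the form of the limit terms, on which the bound in (c) depends. It was reproved by de Moraes and Novacoski [MN], and then more simply by Novacoski and Spivakovsky [NS2]. Nart and Novacoski [NN] treat higher rank.

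The proof in [NS2] runs Kaplansky's argument [K] with coefficients in the space of polynomials of degree less than $d$. That space is not closed under multiplication, so products must be re-expanded and the errors estimated. This takes a chain of comparison results (Lemmas 2.1–2.3, Proposition 2.4, Corollary 2.5, Proposition 3.2 and Lemma 4.2 of [NS2]), which use theorems from [DMS] and [Na]. For the leading coefficient of the resulting expansion, [NS2] refers to [MN].

**What is new here is the proof, specifically the reduction in Proposition 3.** For one well-chosen key polynomial $Q$ and one root $\theta$ of $Q$, we replace
$$\sum a_k(X)\,Q(X)^k\qquad\text{by}\qquad\sum a_k(\theta)\,Y^k\in K(\theta)[Y].$$
The coefficients now lie in a field, so the degree one case applies as it stands. A single estimate carries the problem to $K(\theta)$ and the answer back. No product is re-expanded, and no comparison theorem is needed. The leading coefficient $1$ and the values of the coefficients in (1) come out at the same time.

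The other ingredients are known, and we reprove them.

- The invariant $\varepsilon$ and the abstract notion of key polynomial come from [NS1, DMS]. Their description by roots comes from [No].
- Lemma 1 belongs to the theory of minimal pairs [APZ, No, NSS].
- Lemma 2 is Kaplansky's argument.
- The choice of $Q$ in (5) also appears in [NS2].

We use only two outside facts: valuations extend to algebraic closures, and Gauss's lemma.

## 3. Two formulas and two lemmas

Extend $v$ to an algebraic closure $\Omega$ of $L$, with values in $\mathbb R\cup\{\infty\}$. Let $c\in\Omega$ and $\rho\in\mathbb R$. For a nonzero polynomial $g=\sum g_k(X-c)^k=a\prod_\xi(X-\xi)$ over $\Omega$, we have
$$w_{c,\rho}(g):=\min_k\,\bigl(v(g_k)+k\rho\bigr)=v(a)+\sum_\xi\min\bigl(\rho,\,v(c-\xi)\bigr), \tag{2}$$
because $w_{c,\rho}$ is a valuation by Gauss's lemma.

For nonzero $g\in K[X]$, put
$$\varepsilon(g)=\max\{v(x-\xi):g(\xi)=0\},$$
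with $\varepsilon(g)=-\infty$ if $g$ is constant. A root attaining the maximum is a *closest root*. By (2), $w_{x,\rho}(g)\le v(g)$, with equality exactly when $\varepsilon(g)\le\rho$.

The identity $g(z)/g(x)=\prod_\xi\bigl(1+\frac{z-x}{x-\xi}\bigr)$ gives our second formula:
$$v(z-x)>\varepsilon(g)\quad\Longrightarrow\quad v\bigl(g(z)-g(x)\bigr)\ge v(g)+v(z-x)-\varepsilon(g). \tag{3}$$
In particular, $\operatorname{in}g(z)=\operatorname{in}g(x)$ for such $z$.

A monic nonconstant $Q\in K[X]$ is a **key polynomial** if $\varepsilon(a)<\varepsilon(Q)$ for all nonzero $a\in K[X]$ of smaller degree. Each $g\in K[X]$ has a unique *$Q$-expansion* $g=\sum a_kQ^k$ with $\deg a_k<\deg Q$. Put $v_Q(g)=\min_kv(a_kQ^k)$.

**Lemma 1.** *Let $Q$ be a key polynomial with $\varepsilon(Q)<\infty$, and let $0\ne g\in K[X]$. Then $v_Q(g)=w_{x,\varepsilon(Q)}(g)$. Hence $v_Q(g)<v(g)$ if and only if $\varepsilon(g)>\varepsilon(Q)$.*

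*Proof.* Take $\rho<\varepsilon(Q)$ with $\rho\ge\varepsilon(a_k)$ for all nonzero $a_k$, and put $w=w_{x,\rho}$. Then $w(a_k)=v(a_k)$ and $w(Q)<v(Q)$.

Let $S$ be the set of indices $k$ minimizing $w(a_kQ^k)$. Put $l=\min S$ and $u=\sum_{k\in S}a_kQ^{k-l}$. For $k\in S$ with $k>l$,
$$v(a_kQ^{k-l})>w(a_kQ^{k-l})=v(a_l).$$
Thus $w(u)\le v(u)=v(a_l)=w(a_l)$. So the terms of least $w$-value do not cancel, and
$$w_{x,\rho}(g)=\min_k\bigl(v(a_k)+k\,w_{x,\rho}(Q)\bigr).$$
Now let $\rho$ increase to $\varepsilon(Q)$. ∎

Below, the index $s$ runs over a totally ordered set with no last element.

**Lemma 2 (Kaplansky).** *Let $E\subseteq\Omega$ be a field and let $y\in\Omega$. Let $b_s\in E$ be such that $\beta_s=v(y-b_s)$ increases strictly to $\bar\beta<\infty$. Suppose that a nonzero polynomial over $E$ of degree at most $N$ has a root in*
$$D=\{z\in\Omega:v(z-y)\ge\bar\beta\}.$$
*Then there are an index $s$, a power $m\le N$ of $p$, and $A=Z^m+\sum_{k<m}c_kZ^k\in E[Z]$ such that:*

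- *$v(A(y-b_s))\ge m\bar\beta$;*
- *if $k>0$ and $c_k\ne0$, then $k$ is a power of $p$ and $v(c_k)=(m-k)\bar\beta$.*

*Proof.* Let $P\in E[Y]$ be nonzero and of least degree with a root in $D$. Write $P(Y+Z)=\sum P_k(Y)Z^k$, and put
$$\mu_k=v(P_k(y))+k\bar\beta,\qquad \mu=\min_{k\ge1}\mu_k<\infty,\qquad J=\{k\ge1:\mu_k=\mu\}.$$

By (2), a nonzero polynomial $R$ has no root in $D$ exactly when $w_{y,\rho}(R)=v(R(y))$ for some $\rho<\bar\beta$. In terms of its Taylor coefficients $R_l$, this says that
$$v(R(y))<v(R_l(y))+l\bar\beta\qquad\text{for all }l\ge1. \tag{4}$$
Condition (4) fails for $P$, so $v(P(y))\ge\mu$. By minimality of $\deg P$, it holds for each nonzero $P_k$ with $k\ge1$.

Suppose $j\in J$ is not a power of $p$. Let $k$ be the largest power of $p$ dividing $j$. Then $1\le k<j$, and $\binom jk$ is nonzero in the residue field. Since $(P_k)_{j-k}=\binom jkP_j\ne0$, condition (4) for $P_k$ gives $\mu_k<\mu_j$, a contradiction. So $J$ consists of powers of $p$.

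Take $s$ so large that:

- $v(P_k(b_s))=v(P_k(y))$ for all $k\ge1$. This holds once $\beta_s>v(y-\xi)$ for all roots $\xi$ of the nonzero $P_k$, and none of these roots lies in $D$.
- $v(P_k(y))+k\beta_s\ge\mu$ for all $k\ge1$ outside $J$.

In the Taylor expansion $P(y)=\sum_kP_k(b_s)(y-b_s)^k$, the left side and the terms with $k\notin J\cup\{0\}$ have value at least $\mu$. So the sum of the remaining terms does too. Let $m=\max J$. Since $v(P_k(b_s))=\mu-k\bar\beta$ for $k\in J$, the polynomial
$$A=P_m(b_s)^{-1}\sum_{k\in J\cup\{0\}}P_k(b_s)Z^k$$
has the required properties. ∎

## 4. The limit step

Let $(Q_s)$ be key polynomials of the same degree $d$, with $\varepsilon_s=\varepsilon(Q_s)$ strictly increasing. Put $\beta_s=v(Q_s)$. For $t<s$, Lemma 1 gives $\min(\beta_t,v(Q_t-Q_s))<\beta_s$. Therefore
$$v(Q_t-Q_s)=\beta_t<\beta_s.$$
Assume that $\bar\beta=\sup\beta_s$ is finite, and put
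$$B=\{z\in\Omega:v(z-x)>\varepsilon_s\text{ for all }s\}.$$
A nonzero $g\in K[X]$ has a root in $B$ exactly when $\varepsilon(g)>\varepsilon_s$ for all $s$.

**Proposition 3.**

1. *If $F\in K[X]$ is monic of degree $md>0$ and $v(F)\ge m\bar\beta$, then $F$ has a root in $B$.*
2. *If $0\ne g\in K[X]$ has a root in $B$, then there is an $F$ of the form (1) with $v(F)\ge p^e\bar\beta$ and $\deg F\le\deg g$.*

*Proof.* For the first part, the top term of the $Q_s$-expansion of $F$ is $Q_s^m$. Thus $v_{Q_s}(F)\le m\beta_s<v(F)$ for every $s$, and Lemma 1 applies.

For the second part, let $N=\lfloor\deg g/d\rfloor$. Then $N\ge1$, because the $Q_s$ are key polynomials. Fix an index $r$. For $t>r$, the difference $\varepsilon_t-\varepsilon_r$ is positive and increasing, while $\bar\beta-\beta_t$ tends to $0$. So we can fix $t>r$ with
$$\eta:=\varepsilon_t-\varepsilon_r>N(\bar\beta-\beta_t). \tag{5}$$
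Write $Q=Q_t$, $\beta=\beta_t$ and $y=Q(x)$. Let $\theta$ be a closest root of $Q$, let $E=K(\theta)$, and let $D$ be as in Lemma 2.

Every nonzero $a\in K[X]$ of degree less than $d$ has $\varepsilon(a)<\varepsilon_r$. Applying (3) at $\theta$ and at $z$ gives
$$v(a(\theta))=v(a),\qquad v\bigl(a(z)-a(\theta)\bigr)\ge v(a)+\eta\qquad(\deg a<d,\ z\in B). \tag{6}$$

*Approximating $y$ from $E$.* For $s>t$, put $h_s=Q-Q_s$ and $b_s=h_s(\theta)\in E$. For $z\in B$,
$$Q(z)-b_s=Q_s(z)+\bigl(h_s(z)-h_s(\theta)\bigr). \tag{7}$$
The first summand has value $\beta_s$, by (3). The second has value at least $\beta+\eta>\bar\beta$, by (6) and (5). Hence $v(Q(z)-b_s)=\beta_s$ for all $s>t$. Since $x\in B$, it follows that $v(y-b_s)=\beta_s$ and that $Q(B)\subseteq D$.

*Passing to $E$.* Let $g=\sum_{k\le N}a_kQ^k$ be the $Q$-expansion of $g$, and put
$$P=\sum_{k\le N}a_k(\theta)Y^k\in E[Y].$$
By (6), $P\ne0$ and $w_{0,\beta}(P)=v_Q(g)$. We claim that $P$ has a root in $D$.

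Let $z\in B$ be a root of $g$, and put $u=Q(z)$. Then $u\in D$, so $v(u)=\beta$. By (6),
$$v(P(u))=v\bigl(P(u)-g(z)\bigr)\ge v_Q(g)+\eta.$$
Suppose that no root $\xi$ of $P$ lies in $D$. Then $v(u-\xi)<\bar\beta$ for each root, and $v(u-\xi)=v(\xi)$ if $v(\xi)<\beta$. So in all cases
$$v(u-\xi)\le\min(\beta,v(\xi))+\bar\beta-\beta.$$
Summing over the roots and using (2) and (5), we get
$$v(P(u))\le w_{0,\beta}(P)+N(\bar\beta-\beta)<v_Q(g)+\eta.$$
This contradiction proves the claim.

*Returning to $K$.* Lemma 2 now gives $s>t$, $m=p^e\le N$ and $A=Z^m+\sum_{k<m}c_kZ^k$. Write $c_k=C_k(\theta)$ with $C_k\in K[X]$ of degree less than $d$, and put
$$F=Q_s^m+\sum_{k<m}C_kQ_s^k.$$
By (6), $v(C_k)=v(c_k)$. So $F$ has the form (1), and $\deg F=md\le\deg g$.

Let $\zeta=y-b_s$. Then $v(\zeta)\ge\beta$, and $v(c_k)\ge(m-k)\beta$ for $k>0$. The latter bound also holds for $k=0$, because $A(\zeta)$ and all its other terms have value at least $m\beta$. By (7) and (6),
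$$v\bigl(Q_s(x)-\zeta\bigr)\ge\beta+\eta,\qquad v\bigl(C_k(x)-c_k\bigr)\ge(m-k)\beta+\eta.$$
Comparing $F(x)$ with $A(\zeta)$ term by term, and using (5), we get
$$v\bigl(F(x)-A(\zeta)\bigr)\ge m\beta+\eta>m\bar\beta.$$
Since $v(A(\zeta))\ge m\bar\beta$, we conclude that $v(F)\ge m\bar\beta$. ∎

## 5. Proof of the theorem

Write $\varepsilon_i=\varepsilon(Q_i)$. We show by transfinite induction that every key sequence satisfies the following condition.

> **$(M_i)$** We have $\varepsilon(Q_i)>\varepsilon_j$ for all $j<i$, and no nonconstant polynomial of smaller degree has this property.

Condition $(M_0)$ is trivial. As far as these conditions hold, the $Q_i$ are key polynomials and their degrees are nondecreasing. Also $d_i\le n$, because $\varepsilon(f)=\infty$.

**Step 1: expansion in monomials.** *Assume $(M_j)$ for $j\le i$. If $g\ne0$ and $\varepsilon(g)\le\varepsilon_i<\infty$, then $g$ is a sum of monomials in $(Q_j)_{j\le i}$ of degree at most $\deg g$ and value at least $v(g)$.*

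We use induction on $\deg g$; constants are monomials. For nonconstant $g$, let $j$ be least with $\varepsilon(g)\le\varepsilon_j$. By $(M_j)$, $d_j\le\deg g$. By Lemma 1, each term $a_kQ_j^k$ of the $Q_j$-expansion of $g$ has value at least $v(g)$. Each nonzero $a_k$ has $\deg a_k<\deg g$ and $\varepsilon(a_k)<\varepsilon_j$, so the induction hypothesis applies to it.

**Step 2: successors.** Assume $(M_j)$ for $j\le i$, and assume $\beta_i<\infty$. Let $\theta$ be a closest root of $Q_i$.

By (3), $\operatorname{in}Q_j=\operatorname{in}Q_j(\theta)$ for $j<i$, so $G_i\subseteq\operatorname{gr}K(\theta)$. Conversely, each element of $K(\theta)^\times$ is $a(\theta)$ for some $a$ with $\deg a<d_i$. We have $\operatorname{in}a(\theta)=\operatorname{in}a$ by (3), and $\operatorname{in}a\in G_i$ by $(M_i)$ and Step 1. Hence $G_i=\operatorname{gr}K(\theta)$. Its nonzero homogeneous elements are invertible, and they are exactly the forms $\operatorname{in}a$ with $a\ne0$ and $\deg a<d_i$.

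Let $g\ne0$. By Lemma 1, $\varepsilon(g)>\varepsilon_i$ if and only if the initial forms of the terms of least value in the $Q_i$-expansion of $g$ sum to zero. Such a cancellation is an algebraic relation for $\operatorname{in}Q_i$ over $G_i$.

Taking $g=f$ shows that a relation exists. One of least degree, say $\alpha$, can be taken homogeneous and monic. So lifts as in (S) exist. By the same criterion, every lift has $\varepsilon>\varepsilon_i$, and every $g$ with $\varepsilon(g)>\varepsilon_i$ has degree at least $\alpha d_i$. Thus every choice allowed by (S) satisfies $(M_{i+1})$.

**Step 3: limits.** Let $i$ be a limit ordinal, and assume $(M_j)$ for $j<i$. The degrees $d_j$ are eventually equal to some $d$. If the $\beta_j$ are bounded, Section 4 applies to this final segment.

The polynomial $f$ has the root $x\in B$. Let $g$ be a nonzero polynomial of least degree with a root in $B$. By Proposition 3(1), every monic $F$ of degree $md>0$ with $v(F)\ge m\bar\beta$ has $\deg F\ge\deg g$. By Proposition 3(2), equality holds for some such $F$ of the form (1).

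Hence the least $m$ in (L) exists, is a power of $p$, and is realized by a weakly affine polynomial. Every choice allowed by (L) has a root in $B$ and has degree $\deg g$, so it satisfies $(M_i)$. This completes the induction and proves (a).

**Step 4: completeness.** Let the sequence be finished. Write $y\in L^\times$ as $g(x)$ with $\deg g<n$. We may assume that $g$ is nonconstant, so that $\varepsilon(g)$ is a real number. By Step 1, it suffices to find $j$ with $\varepsilon(g)\le\varepsilon_j<\infty$.

If some $\beta_i=\infty$, then $Q_i=f$, and $(M_i)$ provides such a $j<i$. Otherwise all the $\varepsilon_i$ are finite. They are unbounded, because $\beta_i\le d_i\varepsilon_i$ and $d_i\le n$. This proves (b).

**Step 5: existence and order type.** Suppose that a key sequence has just reached its first term $Q$ of degree $d$; initially $Q=X$. By Step 2, a term of degree $d$ may be followed by any monic polynomial of degree $d$ and larger value, and these are exactly the lifts with $\alpha=1$. Let $\sigma\le\infty$ be the supremum of the values of the monic polynomials of degree $d$.

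- If $\sigma$ is attained, pass to a polynomial attaining it, unless $Q$ already does. If $\sigma<\infty$, append a successor. Since $\sigma$ is maximal, it has $\alpha>1$.
- If $\sigma$ is not attained, append an infinite sequence of monic polynomials of degree $d$ whose values increase strictly from $v(Q)$ to $\sigma$. If $\sigma<\infty$, append a limit term of the form (1). Since $\sigma$ is not attained, it has $m>1$.

If $\sigma=\infty$, the sequence is now finished. Otherwise the degree has increased, and we repeat. Degrees are at most $n$, so after finitely many rounds we have a finished reduced key sequence.

Finally, take any reduced key sequence. If $p=1$, it has no limit index by (a), so $\lambda\le\omega$. If $p>1$, each limit index multiplies the degree by at least $p$. So there are at most $\lfloor\log_pn\rfloor$ limit indices, and $\lambda\le\omega\cdot(\lfloor\log_pn\rfloor+1)$. This proves (c). ∎

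## 6. Two remarks on the statement

**The residue characteristic is needed.** In [HOS], the bound $\lambda\le\omega$ is stated whenever $\operatorname{char}K=0$. It fails in mixed characteristic.

Take $K_k=\mathbb Q(2^{1/2^k})$ and $K=\bigcup_kK_k$, with $v(2)=1$. Let $\iota^2=-1$. The element $a_k=\sum_{j=0}^k2^{1-2^{-j}}$ of $K_k$ satisfies
$$a_k^2+1\equiv2^{2-2^{-k}}\pmod 4.$$
Hence $v(\iota-a_k)=1-2^{-k-1}$. This value is not in $vK_k=2^{-k}\mathbb Z$, so no element of $K_k$ is closer to $\iota$. Thus the values $v(\iota-a)$, for $a\in K$, lie in $\mathbb Z[1/2]$ and have supremum $1$, which is not attained.

Let $x=\iota+2^{4/3}$. Then $v(x-a)=v(\iota-a)$ for all $a\in K$. So in any key sequence, all terms of finite index are linear and have values in $\mathbb Z[1/2]$. But $x^3-3x-16=\iota(3x^2-1)$, so $K(x)$ contains $\iota$ and $2^{4/3}$. The latter has value $4/3\notin\mathbb Z[1/2]$. Therefore no key sequence with $\lambda\le\omega$ is complete.

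**The bound is not strict.** We follow the abstract of [HOS]; its introduction states a strict inequality. Take $K=\mathbb F_3(t)$ with the $t$-adic valuation, and $x=\sqrt{1+t}\in\mathbb F_3[[t]]$. The values $v(x-a)$, for $a\in K$, are finite and unbounded, so no finite key sequence is finished. The bound $\omega\cdot(\lfloor\log_32\rfloor+1)=\omega$ is therefore attained.
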